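\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\g}{{\mathfrak g}}
\newcommand{\h}{{\mathfrak h}}
\newcommand{\n}{{\mathfrak n}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\ba}{{\mathbf a}}
\newcommand{\bm}{{\mathbf m}}
\newcommand{\bx}{{\mathbf x}}
\newcommand{\by}{{\mathbf y}}
\newcommand{\bz}{{\mathbf z}}
\newcommand{\bmu}{{\boldsymbol\mu}}
\newcommand{\bzeta}{{\boldsymbol\zeta}}
\newcommand{\KR}{{\rm KR}}
\newcommand{\SL}{{\rm SL}}
\DeclareMathOperator{\Sym}{Sym}
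\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\ad}{ad}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\begin{document}

\title[Rational curves and fermionic formulas]{Rational curves in flag varieties and fermionic multiplicity formulas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We decompose the space of sections of any dominant line bundle on Drinfeld's space of quasi-maps $\PP^1\to G/B$ under the group $G\times \SL_2$, for every simple group $G$ and every degree. The answer is the fermionic formula of Kirillov and Reshetikhin, with two changes: strings of length zero are allowed, and each binomial coefficient becomes a symmetric power of a space of binary forms. This gives a rule without signs for the number of covariants of rational curves in $G/B$. It also shows that the number of strings in a configuration is the degree of a curve. The proof identifies the evaluation maps, which Ardonne and Kedem \cite{AK} used to study fusion products, with Taylor coefficients in monopole coordinates.
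\end{abstract}

\maketitle

\section{Introduction}

The space of quasi-maps $\cQ^\beta$ is a compactification, due to Drinfeld, of the space of rational curves of degree $\beta$ in a flag variety. Let $G$ be a simply connected simple complex group of rank $r$, with Cartan matrix $C$, and let $\beta=(\beta_1,\dots,\beta_r)\in\Z_{\geq0}^r$. Write $S^d$ for the $\SL_2$-module of binary forms of degree $d$. A point of $\cQ^\beta$ is a tuple of vector-valued forms $u_i\in V_{\omega_i}\otimes S^{\beta_i}$, each taken up to a scalar, which satisfy the Pl\"ucker relations of $G/B$. A dominant weight $\lambda=\sum_i\lambda_i\omega_i$ defines a line bundle $\cO(\lambda)$ on $\cQ^\beta$.

The group $G$ acts on the target of a curve and $\SL_2$ acts on its source. The irreducible constituents of the $G\times\SL_2$-module $H^0(\cQ^\beta,\cO(\lambda))$ are the covariants of rational curves in $G/B$. For $\beta=0$ they are given by the Borel-Weil theorem. For $G=\SL_2$ they include the classical combinants of a pencil of binary forms.

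Much is known about these spaces as modules over a torus. Their characters are the correlators of Givental and Lee \cite{GL}. For simply laced $G$, Braverman and Finkelberg \cite{BF1,BF2} express them through the $J$-function, for which there are fermionic formulas \cite{FFJMM}. The result is a sum of rational functions over the Weyl group. Kato \cite{Kato} proved in all types that $\cQ^\beta$ is normal and that $\cO(\lambda)$ has no higher cohomology, and related the sections to extremal weight modules. To extract the multiplicities of irreducible modules from a torus character one has to take alternating sums.

\smallskip

In this paper we determine the $G\times\SL_2$-module itself. A {\em configuration} is a collection $\bm=\{m_a^{(i)}\}$ of non-negative integers, almost all zero, where $1\leq i\leq r$ and $a\geq0$. We call $m_a^{(i)}$ the number of strings of color $i$ and length $a$. Note that the length zero is allowed. The weight and the vacancy numbers of $\bm$ are
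\begin{align}
\nu(\bm)&=\lambda-\sum_{i,a}a\,m_a^{(i)}\alpha_i,\nonumber\\
P_a^{(i)}&=\lambda_i+\sum_{j\neq i}\sum_b\min(|C_{ij}|b,|C_{ji}|a)\,m_b^{(j)}-2\sum_b\min(a,b)\,m_b^{(i)}.\label{vacancy}
\end{align}
In particular $P_0^{(i)}=\lambda_i$, and $P_a^{(i)}=\langle\alpha_i^\vee,\nu(\bm)\rangle$ for large $a$.

\begin{thm}\label{main}
For every $G$, every degree $\beta$ and every dominant weight $\lambda$, there is an isomorphism of $G\times\SL_2$-modules
\begin{equation}\label{mainformula}
H^0(\cQ^\beta,\cO(\lambda))\simeq\bigoplus_{\bm}\ V_{\nu(\bm)}^*\boxtimes\bigotimes_{i=1}^r\bigotimes_{a\geq0}\Sym^{m_a^{(i)}}\big(S^{P_a^{(i)}}\big).
\end{equation}
The sum is over the configurations with $\sum_{a\geq0}m_a^{(i)}=\beta_i$ for all $i$ and $P_a^{(i)}\geq0$ for all $i$ and $a$.
\end{thm}

If one drops the factors with $a=0$ and takes dimensions, then for large $\beta$ the right hand side becomes the Kirillov-Reshetikhin (KR) formula \cite{KR,HKOTY} for a tensor product of fundamental KR-modules. Theorem \ref{main} gives each ingredient of that formula a geometric meaning. The strings of color $i$ are the $\beta_i$ points at which a curve meets the $i$th Schubert divisor, and the vacancy numbers are degrees of binary forms.

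We deduce a rule without signs for the multiplicity of each irreducible $G\times\SL_2$-module (Corollary \ref{rule}). We also obtain a filtration of the tensor product of fundamental KR-modules by the degree of curves, with multiplicities which do not depend on the localization parameters (Corollary \ref{curvefiltration}).

On the level of characters, \eqref{mainformula} is a sum of products of Gaussian binomial coefficients with a common center of symmetry. Identities of this kind go back to O'Hara and Zeilberger \cite{OH,Zei}, and Kirillov \cite{Kir} connected them with the KR-formula in type $A$. The passage from such an identity to a counting rule is due to Pak, Panova and Swanson \cite{PPS}.

\smallskip

Our method comes from the work of Ardonne and Kedem \cite{AK} on the fusion product of Feigin and Loktev \cite{FL}. Following \cite{FS}, they realized a multiplicity space as a space of rational functions, and filtered it by evaluation on diagonals. We expand a section in the monopole coordinates of \cite{AH,FKMM}, and find that its leading coefficient has the zeros and poles computed in \cite{AK}. Expansions in these coordinates are familiar for the affine charts of $\cQ^\beta$, where they underlie the monopole formula \cite{BFN,NW}. The points specific to our problem are that the expansion of a lowest weight section is $\SL_2$-equivariant, which bounds the degree of the coefficients, and that matrix elements of fusion products attain this bound.

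The proof uses two published theorems, stated in Section 2: the KR-formula, and the normality of $\cQ^\beta$. It does not give a new proof of either. Nor does it give a fermionic formula for the fusion product of arbitrary irreducible modules, which is the more general problem mentioned in \cite{AK}.

\smallskip

Section 2 fixes the notation. In Section 3 we construct sections from matrix elements of KR-modules. In Section 4 we describe the multiplicity space as a space of functions and bound it from above. In Section 5 we show that the bound is attained, and derive the corollaries. The orders of the zeros and poles are computed in the Appendix.

\section{Notation}

\subsection{Finite-dimensional modules}
Let $\g=\n_-\oplus\h\oplus\n_+$ be the Lie algebra of $G$, with corresponding subgroups $N_-$, $T$, $N_+$, and let $B=TN_+$. We use the convention $C_{ij}=\langle\alpha_i^\vee,\alpha_j\rangle$. The generators $f_i$ of $\n_-$ then satisfy the Serre relations
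\begin{equation}\label{serre}
(\ad f_j)^{|C_{ji}|+1}f_i=0,\qquad i\neq j.
\end{equation}
The irreducible module with highest weight $\nu$ is $V_\nu$, and $v_i$ is a highest weight vector of $V_{\omega_i}$. Since the $\omega_i$ form a basis of the characters of $T$, the orbit $G\cdot(v_1,\dots,v_r)\simeq G/N_+$ is the full preimage of $G/B\subset\prod_i\PP(V_{\omega_i})$ in $\prod_i(V_{\omega_i}\setminus0)$.

We identify $S^d$ with the polynomials in $t$ of degree at most $d$. Thus $S^d=0$ if $d<0$. The zeroth symmetric power of any space is $\C$. For $\gamma\in\SL_2$ and $p\in S^d$ we write
$$
j(t)=\gamma_{21}t+\gamma_{22},\qquad \gamma t=\frac{\gamma_{11}t+\gamma_{12}}{j(t)},\qquad(\gamma^*p)(t)=j(t)^d\,p(\gamma t).
$$
The group acts on $S^d$ by $p\mapsto(\gamma^{-1})^*p$. We will use the identity
\begin{equation}\label{moebius}
\gamma t-\gamma t'=\frac{t-t'}{j(t)j(t')}.
\end{equation}

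\subsection{Kirillov-Reshetikhin modules}
The fundamental KR-module $\KR_{\omega_i}$ is the $\g[t]$-module generated by a vector $v$ with the relations
$$
\n_+[t]\,v=0,\qquad(h\otimes t^k)v=\delta_{k,0}\,\omega_i(h)v,\qquad f_j^{\delta_{i,j}+1}v=0,\qquad(f_i\otimes t)v=0,
$$
where $h\in\h$ \cite{Chari,AK}. It is graded and finite-dimensional. Hence it is a module over the algebraic group $G(\C[t]/t^k)$ for large $k$. Its localization $\KR_{\omega_i}(\zeta)$ at $\zeta\in\C$ is obtained by replacing $t$ with $t-\zeta$.

Let $\bzeta=(\zeta_p)$ be a collection of distinct complex numbers, with colors $i_p$, such that $\lambda_i$ of them have color $i$. Put
$$
W(\bzeta)=\bigotimes_p\KR_{\omega_{i_p}}(\zeta_p),
$$
and let $v_\bzeta$ be the tensor product of the generators. The vector $v_\bzeta$ generates $W(\bzeta)$ over $\g[t]$, and the fusion product is the associated graded module for the degree in $t$ \cite{FL}. Any $G$-valued function which is regular at all the $\zeta_p$ acts on $W(\bzeta)$ through its jets at these points.

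\subsection{The Kirillov-Reshetikhin formula}\label{KRsection}
Fix dominant weights $\lambda$ and $\nu$. By a {\em multipartition} we always mean a tuple of partitions $\bmu=(\mu^{(1)},\dots,\mu^{(r)})$ with
$$
\sum_i|\mu^{(i)}|\,\alpha_i=\lambda-\nu.
$$
For $a\geq1$ let $m_a^{(i)}$ be the number of parts of $\mu^{(i)}$ equal to $a$. The numbers \eqref{vacancy} do not involve the $m_0^{(j)}$, so they are determined by $\bmu$. Define
$$
\cH^+[\bmu]=\bigotimes_i\bigotimes_{a\geq1}\Sym^{m_a^{(i)}}\big(S^{P_a^{(i)}}\big).
$$
Let $\ell_i(\bmu)$ be the number of parts of $\mu^{(i)}$, and write $\ell(\bmu)\leq\beta$ if $\ell_i(\bmu)\leq\beta_i$ for all $i$. In that case we put $m_0^{(i)}=\beta_i-\ell_i(\bmu)$ and
\begin{equation}\label{Hbeta}
\cH^\beta[\bmu]=\cH^+[\bmu]\otimes\bigotimes_i\Sym^{m_0^{(i)}}\big(S^{\lambda_i}\big).
\end{equation}
The following fact is standard.

\begin{lemma}\label{convex}
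The space $\cH^+[\bmu]$ is non-zero if and only if $P_a^{(i)}\geq0$ for all $i$ and all $a\geq0$.
\end{lemma}

\begin{proof}
The space is non-zero exactly when $P_a^{(i)}\geq0$ for every part $a$ of every $\mu^{(i)}$. Assume this, fix $i$, and let $p(a)$ be the right hand side of \eqref{vacancy} with $\lambda_i$ replaced by $\lambda_i\min(a,1)$. Then $p(0)=0$, and $p(a)=P_a^{(i)}$ for $a\geq1$. The parts of $\mu^{(i)}$ cut $[0,\infty)$ into intervals. The function $p$ is concave on each bounded interval and non-decreasing on the unbounded one. It is non-negative at the end points, hence everywhere. Finally $P_0^{(i)}=\lambda_i\geq0$.
\end{proof}

The KR-formula was conjectured in \cite{KR,HKOTY}. Its proof was completed by Di Francesco and Kedem \cite{DFK}, building on \cite{Nak,Her,AK}. By Lemma \ref{convex}, the case of fundamental modules can be stated as follows.

\begin{thm}[\cite{AK,DFK}]\label{KRthm}
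The multiplicity of $V_\nu$ in $W(\bzeta)$ is
$$
\sum_{\bmu:\ P_a^{(i)}\geq0}\ \prod_i\prod_{a\geq1}\binom{P_a^{(i)}+m_a^{(i)}}{m_a^{(i)}}=\sum_\bmu\dim\cH^+[\bmu].
$$
\end{thm}

\subsection{Quasi-maps}
Let $\widetilde\cQ^\beta$ be the set of tuples $u=(u_1,\dots,u_r)$ of non-zero elements $u_i\in V_{\omega_i}\otimes S^{\beta_i}$, such that $u(t)\in G/N_+$ for every $t$ at which no $u_i$ vanishes. Its quotient by the rescalings of the $u_i$ is a closed subset
$$
\cQ^\beta\subset\prod_i\PP(V_{\omega_i}\otimes S^{\beta_i}).
$$
Both spaces carry the reduced structure. A section of $\cO(\lambda)$ is a regular function on $\widetilde\cQ^\beta$ which is homogeneous of degree $\lambda_i$ in $u_i$.

\begin{thm}[\cite{FM,BF1,Kato}]\label{geometry}
The variety $\cQ^\beta$ is irreducible and normal, of dimension $\dim G/B+2\sum_i\beta_i$.
\end{thm}

For irreducibility and the dimension see \cite{FM}. Normality is proven in \cite{BF1} for simply laced $G$ and in \cite{Kato} in general.

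\section{Sections of line bundles and matrix elements}

\subsection{The multiplicity space}
A homomorphism from $V_\nu^*$ is determined by the image of its lowest weight vector. Therefore
$$
\cM^\beta=\Hom_G\big(V_\nu^*,H^0(\cQ^\beta,\cO(\lambda))\big)
$$
is the space of sections $\sigma$ such that
\begin{equation}\label{lowest}
\sigma(nu)=\sigma(u)\quad(n\in N_-),\qquad\sigma(hu)=\nu(h)\sigma(u)\quad(h\in T).
\end{equation}
The group $\SL_2$ acts on it by $\sigma^\gamma(u)=\sigma(\gamma^*u)$. In view of Lemma \ref{convex}, Theorem \ref{main} says that
\begin{equation}\label{goal}
\cM^\beta\simeq\bigoplus_{\ell(\bmu)\leq\beta}\cH^\beta[\bmu]
\end{equation}
as $\SL_2$-modules.

Similarly, let $\Xi(\bzeta)$ be the space of linear forms on $W(\bzeta)$ which satisfy \eqref{lowest}. Its dimension is the multiplicity of $V_\nu$ in $W(\bzeta)$.

\subsection{Sections from KR-modules}
Let $U_\bzeta\subset\widetilde\cQ^\beta$ be the open set where $u_i(\zeta_p)\neq0$ for all $i$ and $p$. A point $u\in U_\bzeta$ has a jet in $G/N_+$ at each $\zeta_p$. Lift these jets to a collection $g$ of jets in $G$, and put
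$$
\widehat u=g\,v_\bzeta\in W(\bzeta).
$$
The jets of $G$ of a given order form a principal bundle over the jets of $G/N_+$. Its structure group consists of the jets of $N_+$, and these fix $v_\bzeta$. Hence $u\mapsto\widehat u$ is a well-defined morphism on $U_\bzeta$. It is $G$-equivariant. Rescaling the $u_i$ multiplies $g$ on the right by a constant element of $T$, so $\widehat u$ is homogeneous of degree $\lambda_i$ in $u_i$.

\begin{lemma}\label{sections}
For $\xi\in\Xi(\bzeta)$, the matrix element $\sigma_\xi(u)=\xi(\widehat u)$ extends to an element of $\cM^\beta$. If all the $\beta_i$ are large enough, the map $\xi\mapsto\sigma_\xi$ is injective.
\end{lemma}

\begin{proof}
If $u_i(\zeta_p)=0$, then dividing $u_i$ by $t-\zeta_p$ gives a quasi-map whose $i$th degree is $\beta_i-1$. By Theorem \ref{geometry}, the complement of $U_\bzeta$ therefore has codimension at least two, and $\sigma_\xi$ extends by normality. It satisfies \eqref{lowest} by equivariance.

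The span of $G(\C[t])v_\bzeta$ is stable under $\g[t]$, so it is all of $W(\bzeta)$. Choose finitely many $g\in G(\C[t])$ such that the vectors $gv_\bzeta$ span. When $\beta$ is large, each tuple $u=(g(t)v_i)_i$ lies in $U_\bzeta$, and $\widehat u=gv_\bzeta$. Thus $\sigma_\xi=0$ implies $\xi=0$.
\end{proof}

\section{The multiplicity space as a space of functions}

\subsection{Monopole coordinates}
Let $E$ be a finite set with a coloring $s\mapsto i(s)$, which has $\beta_i$ elements of color $i$. Let $\bx=(x_s)_{s\in E}$ be distinct complex numbers, and let $\by=(y_s)_{s\in E}$ be arbitrary. There is a unique rational function $n(t)=n(t;\bx,\by)$ with values in $N_-$ such that
\begin{enumerate}
\item $n(t)$ is regular on $\PP^1\setminus\{x_s\}$, and $n(\infty)=1$;
\item $n(t)\exp\big(-y_sf_{i(s)}/(t-x_s)\big)$ is regular at $x_s$, for each $s$.
\end{enumerate}
This follows from Lemma \ref{factor} of the Appendix. Define
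\begin{equation}\label{chart}
u_i(\bx,\by)=\prod_{s:\,i(s)=i}(t-x_s)\cdot n(t)v_i.
\end{equation}
Since $f_jv_i=0$ for $j\neq i$ and $f_i^2v_i=0$, this is a polynomial in $t$, with leading term $t^{\beta_i}v_i$. Hence $u(\bx,\by)\in\widetilde\cQ^\beta$. By the same lemma, its coefficients belong to the ring
$$
A=\C[\bx,\by]\big[(x_s-x_{s'})^{-1}:\ s\neq s'\big].
$$

To a section $\sigma\in\cM^\beta$ we attach the function
\begin{equation}\label{expansion}
F(\bx,\by)=\sigma(u(\bx,\by))=\sum_{\ba\in\Z_{\geq0}^E}F_\ba(\bx)\prod_sy_s^{a_s}\ \in A.
\end{equation}
We regard $s$ as a string of length $a_s$ placed at the point $x_s$.

\subsection{The space of functions}

\begin{lemma}\label{properties}
The map $\sigma\mapsto F$ is injective, and has the following properties.
\begin{enumerate}
\item {\bf Symmetry.} $F$ is invariant under permutations of the pairs $(x_s,y_s)$ of the same color.
\item {\bf Weight.} $F_\ba=0$ unless $\sum_sa_s\alpha_{i(s)}=\lambda-\nu$.
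\item {\bf Covariance.} The coefficients $F^\gamma_\ba$ of the section $\sigma^\gamma$ satisfy
\begin{equation}\label{covariance}
F_\ba(\bx)=\prod_sj(x_s)^{\lambda_{i(s)}-2a_s}\cdot F^\gamma_\ba(\gamma\bx).
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the points $n_0\,u(\bx,\by)$ of $\cQ^\beta$, with $n_0\in N_-$. The value at $t=\infty$ determines $n_0$. The coefficient of $v_i$ in \eqref{chart} determines the $x_s$ of color $i$, up to order. The coefficient of $f_iv_i$ in $n(t)v_i$ is $\sum_{i(s)=i}y_s/(t-x_s)$, which determines $\by$. So these points form a set of dimension $\dim N_-+2|E|$, and this set is dense by Theorem \ref{geometry}. Since $\sigma$ is $N_-$-invariant, $F=0$ implies $\sigma=0$.

Property (1) follows from the uniqueness of $n(t)$. For $h\in T$, uniqueness also gives $h\,u_i(\bx,\by)=\omega_i(h)u_i(\bx,\by')$ with $y'_s=\alpha_{i(s)}(h)^{-1}y_s$. Thus $\nu(h)F(\bx,\by)=\lambda(h)F(\bx,\by')$, which is (2).

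For (3), take $\bx$ with all $j(x_s)\neq0$, and now put $y'_s=j(x_s)^2y_s$. By \eqref{moebius},
$$
\frac{y_s}{\gamma t-\gamma x_s}=\frac{y'_s}{t-x_s}+\text{a constant}.
$$
Uniqueness gives $n(\gamma t;\gamma\bx,\by)=n_0\,n(t;\bx,\by')$, where $n_0\in N_-$ is the value of the left hand side at $t=\infty$. Using \eqref{moebius} again,
$$
\gamma^*u_i(\gamma\bx,\by)=\prod_{s:\,i(s)=i}j(x_s)^{-1}\cdot n_0\,u_i(\bx,\by').
$$
Apply $\sigma$, which does not see $n_0$, and compare the coefficients of $\prod_sy_s^{a_s}$.
\end{proof}

\subsection{Filtration of the multiplicity space}\label{filtration}
The non-zero entries of an exponent $\ba$ as in Lemma \ref{properties}(2), sorted by color, form a multipartition $\bmu$ with $\ell(\bmu)\leq\beta$. We call it the {\em shape} of $\ba$. By symmetry, the coefficients $F_\ba$ of a given shape differ only by a relabeling of the variables.

Fix a total order on multipartitions such that $\bmu'\geq\bmu$ whenever $\mu'^{(i)}$ dominates $\mu^{(i)}$ for all $i$. The lexicographic order is an example. Define
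\begin{align*}
\Gamma_\bmu&=\{\sigma\in\cM^\beta:\ F_\ba=0\text{ if the shape of $\ba$ is }>\bmu\},\\
\Gamma'_\bmu&=\{\sigma\in\cM^\beta:\ F_\ba=0\text{ if the shape of $\ba$ is }\geq\bmu\}.
\end{align*}
By Lemma \ref{properties}, the $\Gamma_\bmu$ form a filtration of $\cM^\beta$ by $\SL_2$-submodules, with quotients $\Gamma_\bmu/\Gamma'_\bmu$. The quotient is zero unless $\ell(\bmu)\leq\beta$.

For an exponent $\ba$ put
\begin{equation}\label{Delta}
\Delta_\ba(\bx)=\frac{\displaystyle\prod_i\ \prod_{\substack{\{s,s'\},\ s\neq s'\\ i(s)=i(s')=i}}(x_s-x_{s'})^{2\min(a_s,a_{s'})}}
{\displaystyle\prod_{i<j}\ \prod_{\substack{i(s)=i\\ i(s')=j}}(x_s-x_{s'})^{\min(|C_{ij}|a_{s'},\,|C_{ji}|a_s)}}.
\end{equation}
This is the factor which appears in \cite[Theorem 4.1]{AK}. It does not involve the strings of length zero.

\begin{thm}\label{leading}
Let $\sigma\in\Gamma_\bmu$, and let $\ba$ have shape $\bmu$. Then $F_\ba/\Delta_\ba$ is a polynomial in $\bx$.
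\end{thm}

The proof is in the Appendix. For each $\bmu$ with $\ell(\bmu)\leq\beta$ we choose one exponent $\ba$ of that shape, and define the evaluation map on $\Gamma_\bmu$ by
$$
\varphi_\bmu(\sigma)=F_\ba/\Delta_\ba.
$$
We identify $\cH^\beta[\bmu]$ with the space of polynomials in $\bx$ which have degree at most $P^{(i(s))}_{a_s}$ in each $x_s$, and which are symmetric in the variables of equal color and length.

\begin{thm}\label{upper}
The map $\varphi_\bmu$ induces an embedding of $\SL_2$-modules
$$
\Gamma_\bmu/\Gamma'_\bmu\hookrightarrow\cH^\beta[\bmu].
$$
\end{thm}

\begin{proof}
The kernel of $\varphi_\bmu$ is $\Gamma'_\bmu$ by definition. Both $F_\ba$ and $\Delta_\ba$ have the required symmetry.

Let $d_s$ be the degree of the rational function $\Delta_\ba$ in $x_s$. Comparing \eqref{Delta} with \eqref{vacancy} gives
$$
\lambda_{i(s)}-2a_s-d_s=P^{(i(s))}_{a_s}.
$$
By \eqref{moebius}, $\Delta_\ba(\bx)=\prod_sj(x_s)^{d_s}\cdot\Delta_\ba(\gamma\bx)$. Dividing \eqref{covariance} by this, we find
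\begin{equation}\label{equivariance}
\varphi_\bmu(\sigma)(\bx)=\prod_sj(x_s)^{P^{(i(s))}_{a_s}}\cdot\varphi_\bmu(\sigma^\gamma)(\gamma\bx).
\end{equation}
Take $\gamma t=-1/t$. Since the left hand side is a polynomial, $\varphi_\bmu(\sigma^\gamma)$ satisfies the degree bounds. Every element of $\Gamma_\bmu$ has the form $\sigma^\gamma$, so the image lies in $\cH^\beta[\bmu]$. For general $\gamma$, equation \eqref{equivariance} says that $\varphi_\bmu$ is equivariant.
\end{proof}

\section{The decomposition of the space of sections}

\subsection{Surjectivity of the evaluation maps}
We first expand the sections of Lemma \ref{sections}. Assume that no $x_s$ is equal to any $\zeta_p$. A lift of \eqref{chart} to $G$ is $n(t)h(t)$, where $h(t)\in T$ is defined by $\omega_i(h(t))=\prod_{i(s)=i}(t-x_s)$. The element $h(t)$ multiplies $v_\bzeta$ by $\prod_p\omega_{i_p}(h(\zeta_p))$. Hence the function attached to $\sigma_\xi$ is
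$$
F(\bx,\by)=\prod_sD_{i(s)}(x_s)\cdot\xi\big(n(t;\bx,\by)\,v_\bzeta\big),\qquad
D_i(x)=\prod_{p:\,i_p=i}(\zeta_p-x)\in S^{\lambda_i}.
$$
If $y_s=0$, then $n(t)$ is the function defined by the smaller set $E\setminus\{s\}$. It follows that, for $\ba$ of shape $\bmu$,
\begin{equation}\label{spectators}
F_\ba(\bx)=g^\xi_\bmu\big((x_s)_{a_s>0}\big)\cdot\prod_{s:\,a_s=0}D_{i(s)}(x_s),
\end{equation}
where the rational function $g^\xi_\bmu$ is linear in $\xi$ and {\em does not depend on $\beta$}. We write $\Delta_\bmu$ for \eqref{Delta}, viewed as a function of the same variables.

\begin{lemma}\label{fixedzeta}
Fix $\bzeta$, and let $\Xi_\bmu$ be the space of $\xi\in\Xi(\bzeta)$ with $g^\xi_{\bmu'}=0$ for all $\bmu'>\bmu$. Then $\xi\mapsto g^\xi_\bmu/\Delta_\bmu$ maps $\Xi_\bmu$ onto $\cH^+[\bmu]$.
\end{lemma}

\begin{proof}
Choose an auxiliary degree $\beta$ so large that $\xi\mapsto\sigma_\xi$ is injective and $\ell(\bmu)\leq\beta$ for all $\bmu$. By \eqref{spectators}, $\Xi_\bmu$ is the preimage of $\Gamma_\bmu$. Thus the $\Xi_\bmu$ form a filtration of $\Xi(\bzeta)$. By Theorem \ref{upper} and \eqref{spectators}, the given map embeds the $\bmu$th quotient of this filtration in $\cH^+[\bmu]$. Therefore
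$$
\dim\Xi(\bzeta)\leq\sum_\bmu\dim\cH^+[\bmu].
$$
Theorem \ref{KRthm} says that equality holds. So each of the embeddings is onto.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Now let $\beta$ be arbitrary, let $\ell(\bmu)\leq\beta$, and let $\psi\in\cH^+[\bmu]$. For each $\bzeta$, Lemma \ref{fixedzeta} provides $\xi\in\Xi_\bmu$ with $g^\xi_\bmu=\Delta_\bmu\psi$. By \eqref{spectators}, the section $\sigma_\xi$ on $\cQ^\beta$ lies in $\Gamma_\bmu$, and
$$
\varphi_\bmu(\sigma_\xi)=\psi\otimes\bigotimes_iD_i^{\otimes m_0^{(i)}}.
$$
Keep $\psi$ fixed and let $\bzeta$ vary. Up to scalars, the tuples $(D_1,\dots,D_r)$ fill a dense subset of $\prod_iS^{\lambda_i}$. A symmetric power is spanned by pure powers, so the tensors $\bigotimes_iD_i^{\otimes m_0^{(i)}}$ span $\bigotimes_i\Sym^{m_0^{(i)}}(S^{\lambda_i})$. By \eqref{Hbeta}, the embedding of Theorem \ref{upper} is an isomorphism. Since $\SL_2$-modules are completely reducible, \eqref{goal} follows.
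\end{proof}

\subsection{Characters and the fusion product}
Let $\ch_qS^d=q^d+q^{d-2}+\dots+q^{-d}$. Then
$$
\ch_q\Sym^m(S^P)=\qbin{P+m}{m}
$$
is the Gaussian binomial coefficient, normalized to be invariant under $q\mapsto q^{-1}$. Define
$$
N_{\lambda,\nu}(\bz;q)=\sum_{\bmu:\ P_a^{(i)}\geq0}\ \prod_iz_i^{\ell_i(\bmu)}\prod_i\prod_{a\geq1}\qbin{P_a^{(i)}+m_a^{(i)}}{m_a^{(i)}}.
$$
Summing \eqref{goal} over the numbers $m_0^{(i)}$ gives the following.

\begin{cor}
$$
\sum_\beta\ \prod_iz_i^{\beta_i}\cdot\ch_q\cM^\beta=\frac{N_{\lambda,\nu}(\bz;q)}{\prod_i\prod_{k=0}^{\lambda_i}(1-z_iq^{\lambda_i-2k})}.
$$
\end{cor}

At $z_i=q^{\lambda_i}$ the numerator becomes the fermionic sum of \cite{AK} for the graded multiplicity of $V_\nu$ in the fusion product, in the variable $q^2$. The variables $z_i$ also have a meaning in the tensor product. Let $W^\beta(\bzeta)\subset W(\bzeta)$ be the $G$-submodule spanned by the vectors $\widehat u$, for $u\in U_\bzeta$ of degree $\beta$.

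\begin{cor}\label{curvefiltration}
The multiplicity of $V_\nu$ in $W^\beta(\bzeta)$ is $\sum_{\ell(\bmu)\leq\beta}\dim\cH^+[\bmu]$. In particular, it is independent of $\bzeta$.
\end{cor}

\begin{proof}
The multiplicity is the rank of the map $\xi\mapsto\sigma_\xi$. By \eqref{spectators}, the kernel of this map is defined by $g^\xi_\bmu=0$ for all $\bmu$ with $\ell(\bmu)\leq\beta$. The number of parts does not increase when one goes up in the dominance order. We may therefore choose the total order of Section \ref{filtration} so that these $\bmu$ are greater than all the others. The claim now follows from Lemma \ref{fixedzeta}.
\end{proof}

\subsection{Counting covariants}
It remains to decompose the summands of \eqref{mainformula}, and here we follow \cite{PPS}. The KOH identity of O'Hara and Zeilberger \cite{OH,Zei} states that
\begin{equation}\label{KOH}
\Sym^m(S^P)\simeq\bigoplus_{\kappa\vdash m}\ \bigotimes_{a\geq1}\Sym^{m_a(\kappa)}\big(S^{P_a(\kappa)}\big).
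\end{equation}
Here $m_a(\kappa)$ is the number of parts of $\kappa$ equal to $a$, and
$$
P_a(\kappa)=a(P+2)-2\sum_b\min(a,b)\,m_b(\kappa).
$$

\begin{defn}
A {\em tree of type $(m,P)$}, where $m\geq1$, is defined recursively. There is none if $P<0$. If $P\geq0$ and $m=1$, it is a single leaf with label $P$. If $P\geq0$ and $m\geq2$, it consists of a partition $\kappa\vdash m$ and a tree of type $(m_a(\kappa),P_a(\kappa))$ for each $a$ with $m_a(\kappa)>0$.
\end{defn}

The recursion stops, because $(m,P)$ decreases lexicographically.

\begin{cor}\label{rule}
The multiplicity of $V_\nu^*\boxtimes S^k$ in $H^0(\cQ^\beta,\cO(\lambda))$ is the number of ways to choose
\begin{enumerate}
\item a configuration $\bm$ as in Theorem \ref{main}, with $\nu(\bm)=\nu$;
\item a tree of type $(m_a^{(i)},P_a^{(i)})$ for each $i$ and each $a\geq0$ with $m_a^{(i)}>0$;
\item integers $0=k_0,k_1,\dots,k_l=k$ such that
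$$
|k_{e-1}-p_e|\leq k_e\leq k_{e-1}+p_e,\qquad k_e\equiv k_{e-1}+p_e\pmod2,
$$
where $p_1,\dots,p_l$ are the labels of the leaves of these trees, listed in a fixed order.
\end{enumerate}
\end{cor}

\begin{proof}
Apply \eqref{KOH} repeatedly to \eqref{mainformula}. The choices (1) and (2) index summands $V_\nu^*\boxtimes(S^{p_1}\otimes\dots\otimes S^{p_l})$. The choice (3) is the Clebsch-Gordan rule.
\end{proof}

\begin{example}
Let $G=\SL_3$, $\lambda=\omega_1+\omega_2$ and $\beta_1,\beta_2\geq1$. Either all the strings have length zero, or there is one string of length one of each color. We obtain
$$
V_\lambda^*\boxtimes(S^{\beta_1}\otimes S^{\beta_2})\ \oplus\ \C\boxtimes(S^{\beta_1-1}\otimes S^{\beta_2-1}).
$$
The second summand comes from the pairing $\langle u_1(t),u_2(t')\rangle$, which is divisible by $t-t'$ because of the Pl\"ucker relation.
\end{example}

\begin{example}
Let $G$ have type $D$ or $E$, and let $\lambda=\theta=\sum_i\theta_i\alpha_i$ be the highest root. It is a fundamental weight $\omega_e$, with $\theta_e=2$ and $\KR_{\omega_e}=\g\oplus\C$. The multipartition for $\nu=0$ has $\mu^{(i)}=(1^{\theta_i})$ and $P_1^{(i)}=0$. Hence the space of sections is $\g\boxtimes S^{\beta_e}$, with an extra summand $\C\boxtimes S^{\beta_e-2}$ exactly when $\beta_i\geq\theta_i$ for all $i$.
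\end{example}

\section{Conclusion}

The fermionic formula with strings of length zero is a Borel-Weil theorem for rational curves in $G/B$, valid in all types and all degrees. Its summands are $\SL_2$-modules, and they occur as the quotients of a filtration of the space of sections. In this picture the localization parameters of the fusion product have a definite role: as they move, they fill out the factors attached to the strings of length zero.

We have treated only the line bundles $\cO(\lambda)$ with $\lambda$ dominant. The spaces of stable maps carry further line bundles, obtained by twisting with boundary divisors. The method of Section 4 bounds the sections which vanish along such divisors, but we do not know which leading coefficients occur in that case.

\appendix
\section{Proof of Theorem \ref{leading}}

The function $F_\ba$ has poles only on the diagonals $x_s=x_{s'}$. We have to bound its order on each of them. To do so we construct $n(t)$ over rings in which $x_s-x_{s'}$ is not inverted.

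Let $A'$ be a commutative $\C$-algebra. For a monic polynomial $p\in A'[t]$, let $O_p$ be the $p$-adic completion of $A'[t]$, and let $K_p=O_p[p^{-1}]$. Let $K_p^-\subset A'[t][p^{-1}]$ be the space of proper fractions.

\begin{lemma}\label{factor}
Let $p=p_1\cdots p_k$ be a product of pairwise comaximal monic polynomials, and let $g_e\in N_-(K_{p_e})$ for $1\leq e\leq k$. There is a unique $n\in\exp(\n_-\otimes K_p^-)$ such that $n\in N_-(O_{p_e})\,g_e$ for all $e$.
\end{lemma}

\begin{proof}
We have $O_p=\prod_eO_{p_e}$ and $K_p=\prod_eK_{p_e}$, so the $g_e$ form an element $g\in N_-(K_p)$. Division with remainder gives $K_p=O_p\oplus K_p^-$. Hence the nilpotent Lie algebra $\n_-\otimes K_p$ is the direct sum of the subalgebras $\n_-\otimes O_p$ and $\n_-\otimes K_p^-$, and both are graded by the height of roots. By induction on the height, $g$ has a unique factorization $g_+n$ with $g_+\in N_-(O_p)$ and $n\in\exp(\n_-\otimes K_p^-)$.
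\end{proof}

The function $n(t;\bx,\by)$ is the case $A'=A$, with
$$
p_s=t-x_s,\qquad g_s=\exp\Big(\frac{y_sf_{i(s)}}{t-x_s}\Big).
$$

Now fix $s\neq s'$ and put $\delta=x_s-x_{s'}$. Let $R$ be obtained from $\C[\bx]$ by inverting all differences of two variables other than $\pm\delta$.

\begin{lemma}\label{merge}
Let $A'\subset A$ be an $R$-subalgebra which contains the $y_e$ for $e\neq s,s'$, and such that $A'[\delta^{-1}]=A$. Suppose that there is an element $g\in N_-\big(A'[t][(p_sp_{s'})^{-1}]\big)$ which, over $A$, lies in $N_-(O_{p_s})g_s$ and in $N_-(O_{p_{s'}})g_{s'}$. Then $F\in A'$.
\end{lemma}

\begin{proof}
Over $A'$, the polynomials $p_sp_{s'}$ and $p_e$, for $e\neq s,s'$, are pairwise comaximal. Apply Lemma \ref{factor} to them, with the elements $g$ and $g_e$. By uniqueness over $A$, the solution is $n(t;\bx,\by)$. So $n(t;\bx,\by)$ is defined over $A'$. Its denominators are monic, and therefore the polynomials \eqref{chart} have coefficients in $A'$.

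Their leading coefficients are the constants $v_i$, so they define a morphism from $\operatorname{Spec}A'$ to $\prod_i\big((V_{\omega_i}\otimes S^{\beta_i})\setminus0\big)$. The source is reduced, and its dense open subset $\operatorname{Spec}A$ is mapped to the closed subvariety $\widetilde\cQ^\beta$. Hence the morphism factors through $\widetilde\cQ^\beta$. The function $F$ is the pull-back of $\sigma$.
\end{proof}

The next two lemmas are the analogues for sections of the two lemmas on zeros and poles in the Appendix of \cite{AK}.

\begin{lemma}\label{zerolemma}
Let $i(s)=i(s')$. If $\sigma\in\Gamma_\bmu$ and $\ba$ has shape $\bmu$, then $F_\ba\in\delta^{2\min(a_s,a_{s'})}R$.
\end{lemma}

\begin{proof}
Put $Y=y_s+y_{s'}$ and $Z=\delta y_s$, so that $\delta y_{s'}=\delta Y-Z$. The elements $g_s$ and $g_{s'}$ commute, and
$$
g=g_sg_{s'}=\exp\Big(\Big(\frac{Y}{t-x_{s'}}+\frac{Z}{(t-x_s)(t-x_{s'})}\Big)f_{i(s)}\Big).
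$$
By Lemma \ref{merge}, $F$ is a polynomial over $R$ in $Y$, $Z$ and the $y_e$ with $e\neq s,s'$.

Take the coefficient of $\prod_{e\neq s,s'}y_e^{a_e}$ in $F$, and let $\Phi\in R[Y,Z]$ be its homogeneous part of degree $a_s+a_{s'}$. Then $F_\ba$ is the coefficient of $y_s^{a_s}y_{s'}^{a_{s'}}$ in $\Phi$. Let $b=\min(a_s,a_{s'})$. A monomial of $\Phi$ in which $y_s$ or $y_{s'}$ has exponent less than $b$ has a shape which strictly dominates $\bmu$. Its coefficient vanishes, since $\sigma\in\Gamma_\bmu$. Hence $Z^b(\delta Y-Z)^b$ divides $\Phi$ in $R[\delta^{-1}][Y,Z]$.

This divisor is monic in $Z$ up to sign, so the quotient lies in $R[Y,Z]\subset R[y_s,y_{s'}]$. Therefore
$$
\Phi\in\delta^{2b}(y_sy_{s'})^b\,R[y_s,y_{s'}],
$$
and the claim follows.
\end{proof}

\begin{lemma}\label{polelemma}
Let $i=i(s)$ and $j=i(s')$ be different. For every $\sigma\in\cM^\beta$ and every $\ba$, the pole of $F_\ba$ along $\delta=0$ has order at most $\min(|C_{ij}|a_{s'},|C_{ji}|a_s)$.
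\end{lemma}

\begin{proof}
Put $k=|C_{ji}|$ and $Z=\delta^{-k}y_s$, and let
$$
\phi=Z\,\frac{(t-x_{s'})^k}{t-x_s},\qquad g=g_{s'}\exp(\phi f_i).
$$
At $t=x_s$, the factor $g_{s'}$ is regular and $\phi$ has a simple pole with residue $y_s$. Hence $g\in N_-(O_{p_s})g_s$.

By the Serre relation \eqref{serre},
$$
g\,g_{s'}^{-1}=\exp\Big(\phi\sum_{l=0}^k\frac{1}{l!}\Big(\frac{y_{s'}}{t-x_{s'}}\Big)^l(\ad f_j)^lf_i\Big).
$$
This is regular at $t=x_{s'}$, where $\phi$ vanishes to order $k$. Hence $g\in N_-(O_{p_{s'}})g_{s'}$.

By Lemma \ref{merge}, $F$ is a polynomial over $R$ in $Z$ and the $y_e$ with $e\neq s$. Thus $F_\ba\in\delta^{-|C_{ji}|a_s}R$. Exchanging $s$ and $s'$ gives the other bound.
\end{proof}

By Lemmas \ref{zerolemma} and \ref{polelemma}, the rational function $F_\ba/\Delta_\ba$ has no pole on any diagonal. It has no other poles, so it is a polynomial. This proves Theorem \ref{leading}.

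\end{document}
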